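\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\VC}{\operatorname{VC}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvc}{\delta_{\chi}^{\mathrm{VC}}}

\title{An elementary determination of the bounded-VC\\ chromatic thresholds of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bounded-VC chromatic threshold $\dvc(H)$ is the minimum-degree density above which $H$-free graphs of bounded VC-dimension have bounded chromatic number. Hu, Liu, Zhang, and Hong, and independently Gishboliner, Huang, and Liu, showed that if $\chi(H)=r\geq3$, then $\dvc(H)=\frac{r-3}{r-2}$ when the decomposition family of $H$ contains a forest, and $\dvc(H)=\frac{r-2}{r-1}$ otherwise. Their proofs rest on the $\eps$-net theorem and on Haussler's packing lemma, respectively. We give a short proof that uses nothing about VC-dimension except its definition. The upper bound follows from induction and the pigeonhole principle, for both values at once. The only result quoted in the whole proof is the existence of graphs with large girth and large chromatic number.
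\end{abstract}

\section{Introduction}

The \emph{chromatic number} $\chi(G)$ of a graph $G$ is the least number of independent sets needed to cover its vertices. By a theorem of Erd\H{o}s~\cite{Erdos}, it is unbounded on $H$-free graphs whenever $H$ has a cycle. The picture changes for graphs of linear minimum degree, whose study goes back to Erd\H{o}s and Simonovits~\cite{ES}. The \emph{chromatic threshold} $\delta_\chi(H)$ is the infimum of those $c\geq0$ for which the $H$-free graphs $G$ with $\delta(G)\geq c|V(G)|$ have bounded chromatic number. It was found for the triangle by Thomassen~\cite{Thomassen}, and for all cliques by Goddard and Lyle~\cite{GL} and by Nikiforov~\cite{Nikiforov}. Allen, B\"ottcher, Griffiths, Kohayakawa, and Morris~\cite{ABGKM} computed it for every $H$. When $\chi(H)=r\geq3$, it is one of $\frac{r-3}{r-2}$, $\frac{2r-5}{2r-3}$, and $\frac{r-2}{r-1}$.

A set $X\subseteq V(G)$ is \emph{shattered} if each of its subsets equals $N(w)\cap X$ for some vertex $w$. The \emph{VC-dimension} $\VC(G)$ is the largest size of a shattered set. \L{}uczak and Thomass\'e~\cite{LT} brought this notion into the subject, and Liu, Shangguan, Skokan, and Xu~\cite{LSSX} defined the \emph{bounded-VC chromatic threshold}
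\[
\begin{aligned}
\dvc(H):=\inf\bigl\{c\geq0:\ &\text{for each $d\in\mathbb N$, the $H$-free graphs $G$ with $\VC(G)\leq d$}\\
&\text{and $\delta(G)\geq c|V(G)|$ have bounded chromatic number}\bigr\}.
\end{aligned}
\]
Kim, Liu, Shangguan, Wang, Wu, and Xue~\cite{Kim} showed that $\dvc(K_r)=\frac{r-3}{r-2}$. In general the answer depends on the \emph{decomposition family} $\M(H)$, which consists of the subgraphs induced by two color classes of a proper $\chi(H)$-coloring of $H$. The following theorem is due to Hu, Liu, Zhang, and Hong~\cite{HLZH} and, independently, to Gishboliner, Huang, and Liu~\cite{GHL}; see also the survey~\cite{HL}.

\begin{theorem}\label{thm:main}
If $\chi(H)=r\geq3$, then
\[
\dvc(H)=
\begin{cases}
\dfrac{r-3}{r-2},&\text{if $\M(H)$ contains a forest},\\[8pt]
\dfrac{r-2}{r-1},&\text{otherwise}.
\end{cases}
\]
\end{theorem}

Both earlier proofs draw the upper bound from the general theory of VC-dimension. The proof in~\cite{HLZH} combines the $\eps$-net theorem~\cite{HW}, the Sauer--Shelah lemma~\cite{Sauer,Shelah}, duality of set systems, and supersaturation. It treats $r=3$ separately and takes the second upper bound from~\cite{ABGKM}. The proof in~\cite{GHL} is more direct and is the closest to ours. It uses Haussler's packing lemma~\cite{Haussler} to divide $V(G)$ into boundedly many classes of vertices with almost equal neighborhoods. A forest inside one class is then extended to a copy of $H$ through successive common neighborhoods. Dudley's weaker packing bound~\cite{Dudley} would also give such a partition, but its proof still needs the Sauer--Shelah lemma and random sampling.

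We show that none of these tools is needed. Take a largest set of vertices whose neighborhoods form a Venn diagram in which every cell is large. This set is shattered, so it has at most $d$ elements. By maximality, every vertex is joined to almost all or almost none of some cell. Thus $d+1$ bits describe its neighborhood, up to a small error, on a fixed proportion of the vertices. Discarding that cell and repeating gives the partition. The resulting proof of the upper bound involves no probability, no counting of traces, no theorem of Erd\H{o}s--Stone type, and no division into cases.

Our contribution is this direct route to the partition, whose existence is already known from the packing lemma. The splitting of cells is modeled on the greedy embedding arguments of Erd\H{o}s and Hajnal~\cite{EH} and of Erd\H{o}s, Hajnal, and Pach~\cite{EHP}, and its iteration is in the spirit of the boosting argument in~\cite{LT}. The way the partition is used to embed $H$ follows the strategy of~\cite{GHL}. The lower bound is the construction from~\cite{ABGKM} that is also used in~\cite{GHL,HLZH}.

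Section~\ref{sec:prelim} restates the theorem as a single formula and proves the lemma on cells. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

All graphs are finite and simple, and subgraphs need not be induced. A \emph{non-neighbor} of $v$ is any vertex outside its neighborhood $N(v)$, including $v$ itself. A \emph{common neighbor} of a set $B$ is a vertex adjacent to all of $B$; in particular, it lies outside $B$.

\section{Preliminaries}\label{sec:prelim}

Let $s(H)$ be the least number of independent sets whose deletion from $H$ leaves a forest. By the following observation, Theorem~\ref{thm:main} says precisely that $\dvc(H)=1-1/s(H)$.

\begin{proposition}\label{prop:s}
Let $\chi(H)=r\geq3$. Then $s(H)=r-2$ if $\M(H)$ contains a forest, and $s(H)=r-1$ otherwise.
\end{proposition}

\begin{proof}
Deleting $r-1$ classes of a proper $r$-coloring leaves an edgeless graph, so $s(H)\leq r-1$. Forests are $2$-colorable, so $s(H)\geq r-2$. Equality holds in the last bound exactly when some proper $r$-coloring has two classes that together induce a forest.
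\end{proof}

\subsection{VC-dimension and cells}

The next lemma is the only place in the upper bound where we use the assumption on VC-dimension.

\begin{lemma}\label{lem:cells}
Let $\VC(G)\leq d$, let $0<\eta<1$, and let $W\subseteq V(G)$ be nonempty. There is a family $\A$ of at most $2^d$ subsets of $W$, each of size at least $\eta^d|W|$, such that for every $v\in V(G)$ some $A\in\A$ satisfies
\begin{equation}\label{eq:pure}
|A\cap N(v)|<\eta|A|\qquad\text{or}\qquad|A\setminus N(v)|<\eta|A|.
\end{equation}
\end{lemma}

\begin{proof}
The \emph{cells} of a set $X\subseteq V(G)$ are the $2^{|X|}$ sets $\{w\in W:N(w)\cap X=Y\}$ with $Y\subseteq X$. Choose a largest $X$ all of whose cells have size at least $\eta^{|X|}|W|$; the empty set has this property. No cell is empty, so $X$ is shattered and $|X|\leq d$. Let $\A$ be the family of cells of $X$.

Suppose that for some $v$, condition~\eqref{eq:pure} fails for every $A\in\A$. Then $v\notin X$, since a vertex of $X$ is adjacent to all or none of each cell. The cells of $X\cup\{v\}$ are the sets $A\cap N(v)$ and $A\setminus N(v)$, and each has size at least $\eta|A|\geq\eta^{|X|+1}|W|$. This contradicts the choice of $X$.
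\end{proof}

\subsection{Graph-theoretic tools}

We need two classical facts, one for each bound.

\begin{lemma}\label{lem:forest}
A graph with chromatic number greater than $h$ contains every forest on $h$ vertices.
\end{lemma}

\begin{proof}
The graph has a subgraph of minimum degree at least $h$, since otherwise it could be greedily $h$-colored. Order the forest so that each vertex has at most one earlier neighbor, and embed it in this subgraph one vertex at a time.
\end{proof}

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:girth}
For all $g$ and $C$, some graph has girth greater than $g$ and chromatic number greater than $C$.
\end{lemma}

\section{The upper bound}\label{sec:upper}

\subsection{A partition lemma}

A vertex is \emph{mixed} on a set $B$ if it has both a neighbor and a non-neighbor in $B$.

\begin{lemma}\label{lem:partition}
Let $\VC(G)\leq d$, $0<\eta<1$, and $d,h\geq1$. For every integer $k\geq0$ and every $W\subseteq V(G)$, there is a partition of $V(G)$ into at most $2^{(d+1)k}$ classes with the following property. If $B$ is a set of $h$ vertices from one class, then at most
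$\bigl(h\eta+(1-\eta^d)^k\bigr)|W|$
vertices of $W$ are mixed on $B$.
\end{lemma}

\begin{proof}
We use induction on $k$. One class suffices if $k=0$ or $W=\emptyset$. For the step from $k$ to $k+1$, take $\A$ from Lemma~\ref{lem:cells}. For each $A\in\A$, let $\mathcal P_A$ be a partition of $V(G)$ given by the induction hypothesis for $W\setminus A$. Label each vertex $v$ with a set $A\in\A$ satisfying~\eqref{eq:pure}, an inequality in~\eqref{eq:pure} that holds, and the class of $v$ in $\mathcal P_A$. There are at most $2^d\cdot2\cdot2^{(d+1)k}=2^{(d+1)(k+1)}$ labels, and they define our partition.

Let $B$ consist of $h$ vertices with the same label, and let $A$ be the set in that label. A vertex of $A$ that is mixed on $B$ lies both in $\bigcup_{v\in B}(A\cap N(v))$ and in $\bigcup_{v\in B}(A\setminus N(v))$. By~\eqref{eq:pure}, one of these unions has size at most $h\eta|A|$. Also, $B$ lies in one class of $\mathcal P_A$. Since $|W\setminus A|\leq(1-\eta^d)|W|$, the number of vertices of $W$ mixed on $B$ is at most
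\[
h\eta|A|+\bigl(h\eta+(1-\eta^d)^k\bigr)|W\setminus A|
\leq\bigl(h\eta+(1-\eta^d)^{k+1}\bigr)|W|.\qedhere
\]
\end{proof}

\subsection{Embedding \texorpdfstring{$H$}{H}}

\begin{theorem}\label{thm:upper}
Let $\chi(H)\geq3$, $s=s(H)$, $0<c\leq1$, and $d\geq1$. There is $C=C(H,c,d)$ such that every $n$-vertex graph $G$ with $\VC(G)\leq d$, $\delta(G)\geq(1-\frac1s+c)n$, and $\chi(G)>C$ contains $H$.
\end{theorem}

\begin{proof}
Put $h:=|V(H)|$ and $\eta:=c/(4h)$, and choose $k$ with $(1-\eta^d)^k\leq c/4$. Set $M:=2^{(d+1)k}$ and $C:=2hM/c$. Apply Lemma~\ref{lem:partition} with $W=V(G)$, and call a set of $h$ vertices from one class a \emph{block}. There are at most $M$ classes, and at most $cn/2$ vertices are mixed on any block.

Fix a block $B$ and a vertex $v\in B$. A vertex that is not a common neighbor of $B$ is a non-neighbor of $v$ or is mixed on $B$, so there are at most $(\frac1s-\frac c2)n$ such vertices. Hence a union of at most $s$ blocks has at least $scn/2$ common neighbors. This number exceeds $hM$, because $n\geq\chi(G)>C$. By the pigeonhole principle,
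\begin{equation}\label{eq:extend}
\text{the common neighbors of any union of at most $s$ blocks include a block.}
\end{equation}

Partition $V(H)$ into a set inducing a forest $F$ and independent sets $I_1,\ldots,I_s$. As $\chi(G)>hM$, some class induces a graph of chromatic number greater than $h$. By Lemma~\ref{lem:forest}, this class includes a block $B_0$ that contains a copy of $F$. For $j=1,\ldots,s$, use~\eqref{eq:extend} to choose a block $B_j$ among the common neighbors of $B_0\cup\cdots\cup B_{j-1}$. The blocks $B_0,\ldots,B_s$ are disjoint and completely joined to one another. Placing $F$ in $B_0$ and each $I_j$ in $B_j$ gives a copy of $H$.
\end{proof}

The price of this argument is the size of $C$. Our $M$ is exponential in a power of $1/c$, whereas the packing lemma would make it polynomial in $1/c$. Theorem~\ref{thm:main} concerns only the existence of $C$ and is unaffected.

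\section{The lower bound}\label{sec:lower}

Let $\chi(H)\geq3$ and $s=s(H)$. Given $C$, use Lemma~\ref{lem:girth} to choose a graph $G'$ with $\chi(G')>C$ and girth greater than $\max\{|V(H)|,4\}$. Form a graph $G_C$ from $s$ parts of size $|V(G')|$. One part induces $G'$, the others are independent, and all edges between different parts are present.

\begin{proposition}\label{prop:lower}
The graph $G_C$ is $H$-free, and $\VC(G_C)\leq3$.
\end{proposition}

\begin{proof}
By the girth condition, a copy of $H$ would meet $G'$ in a forest. Its other vertices would lie in $s-1$ independent sets, contrary to the definition of $s$.

Suppose that a set $X=\{x_1,x_2,x_3,x_4\}$ of four vertices is shattered. Some vertex has no neighbor in $X$, so $X$ lies in one part. Choose $u$ and $v$ with $N(u)\cap X=\{x_1,x_2\}$ and $N(v)\cap X=\{x_1,x_2,x_3\}$. Both are non-neighbors of $x_4$, so they lie in that same part. Then $x_1ux_2v$ is a $4$-cycle inside a part, which is impossible.
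\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} gives $\dvc(H)\leq1-1/s$. For every $C$, the graph $G_C$ has chromatic number greater than $C$ and minimum degree at least $(1-1/s)|V(G_C)|$. Hence Proposition~\ref{prop:lower} gives $\dvc(H)\geq1-1/s$. Substituting the value of $s$ from Proposition~\ref{prop:s} yields the stated formula.
\end{proof}

\end{document}
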